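\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title[Exotic kernels of arbitrary corank]{Exotic kernels of arbitrary corank and the BNSR-invariants of aspherical K\"ahler manifolds}
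\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all positive integers $m$ and $k$ we find a hyperbolic group which maps onto $\Z^k$ with kernel of type $\F_m$ but not of type $\F_{m+1}$. This answers two questions of Llosa Isenrich and Py, who treated $k\le 2$. We then ask which ranks $k$ occur for a fixed closed aspherical K\"ahler manifold. We prove that the complement of each homological BNSR-invariant of its fundamental group is a finite union of rational complex subspaces. Under a hypothesis on the Albanese torus, we compute these invariants, and the homotopical ones, from the fibre dimensions of maps to complex tori.
\end{abstract}

\maketitle

\section{Introduction}

A group is of type $\F_m$ if it has a classifying space with finitely many cells of dimension at most $m$. For $m=1$ this means that it is finitely generated, and for $m=2$ that it is finitely presented. Hyperbolic groups are of type $\F_m$ for all $m$, but their subgroups need not be. Subgroups of type $\F_m$ and not $\F_{m+1}$ were found by Rips \cite{Rips} for $m=1$ and by Brady \cite{Brady} for $m=2$. Using complex Morse theory, Llosa Isenrich and Py \cite{LP1} obtained examples for every $m$, as kernels of homomorphisms from arithmetic lattices in $\PU(m+1,1)$ onto $\Z$.

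One may ask how large the quotient can be. In \cite{LP2} the same authors replaced $\Z$ by $\Z^2$, and extended their examples to the negatively curved ramified covers of ball quotients built by Stover and Toledo \cite{ST}. For quotients $\Z^k$ with $k\ge3$, the case $m=1$ follows from Rips' construction and the case $m=2$ is due to Kropholler and Llosa Isenrich \cite{KL}. The general case is the subject of Questions 5.3 and 5.4 in \cite{LP2}. Our first result answers both. The homological finiteness properties $\FP_m(R)$ which appear in it are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:rank}
Let $Y$ be a closed aspherical K\"ahler manifold of dimension $n\ge2$ with nonzero Euler characteristic. Assume that $Y$ admits a finite holomorphic map to the quotient of a ball by a torsion-free cocompact arithmetic lattice with positive first Betti number. Then for every $k\ge1$ there is a finite cover $Y_0\to Y$ such that, for every finite cover $Y_1\to Y_0$, there is a surjective homomorphism $\phi:\pi_1(Y_1)\to\Z^k$ whose kernel is of type $\F_{n-1}$ but not of type $\FP_n(\Q)$. The $k$-planes in $H^1(Y_1,\Q)$ which define such homomorphisms contain a non-empty Zariski open subset of the Grassmannian.
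\end{theorem}

The theorem applies to the ball quotients themselves and to the Stover--Toledo manifolds of \cite[Theorem 4.5]{LP2}, whose Euler characteristic is nonzero by \cite[Lemma 4.4]{LP2}. Cocompact arithmetic lattices with positive first Betti number exist in every dimension, by Kazhdan \cite{Kaz}. This gives:

\begin{corollary}\label{cor:hyp}
For all $m,k\ge1$ there is a hyperbolic group which maps onto $\Z^k$ with kernel of type $\F_m$ but not of type $\FP_{m+1}(\Q)$.
\end{corollary}

In Theorem~\ref{thm:rank} the manifold changes with $k$. The sharp form of the problem is to fix a closed aspherical K\"ahler manifold $X$ and to find all ranks which occur for $\Gamma=\pi_1(X)$. This information is contained in the Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^m(\Gamma)$ and $\Sigma^m(\Gamma;R)$, where $R$ is $\Z$ or a field. Delzant \cite{Del} described $\Sigma^1$ for all K\"ahler groups, and the problem of describing the higher invariants is raised in \cite{LP1}. For $m\ge 2$ there are upper bounds coming from homology jump loci \cite{PS,LL}, and lower bounds coming from holomorphic $1$-forms with finitely many zeros \cite{LP1}.

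To state our results, let $A$ be the Albanese torus of $X$ and let $V$ be the space of holomorphic $1$-forms on $X$. We identify $V$ with $H^1(X,\R)$ by $\alpha\mapsto[\re\alpha]$, and we view the BNSR-invariants as cones in $V-\{0\}$. For a quotient torus $B=A/T$, let $f_B:X\to B$ be the induced map and let $V_B\subseteq V$ be the space of forms pulled back from $B$. The $V_B$ are exactly the subspaces of $V$ which are both complex and rational.

\begin{theorem}\label{thm:linear}
Let $X$ be a closed aspherical K\"ahler manifold, let $m\ge1$ and let $R$ be $\Z$ or a field. Then there are finitely many quotient tori $B_1,\dots,B_p$ of $A$ such that
\[
V-\Sigma^m(\Gamma;R)=V_{B_1}\cup\dots\cup V_{B_p}.
\]
In particular, $\Gamma$ maps onto $\Z^k$ with kernel of type $\FP_m(R)$ if and only if $k\le 2\min_i(\dim A-\dim B_i)$.
\end{theorem}

Thus the largest rank is always even, and a quotient $\Z$ with kernel of type $\FP_m(R)$ forces the existence of a quotient $\Z^2$ with the same property. No assumption on the Albanese map is needed.

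The next result locates these subspaces and also deals with the homotopical invariants. For a quotient torus $B$ we set
\[
e(B):=\min_Z\big(2\codim Z+\dim f_B(Z)\big),
\]
where $Z$ runs over the irreducible closed analytic subsets of $X$, including $X$ itself. The number $\dim X-e(B)$ is the defect of semismallness of $f_B$ \cite{dCM}. For $\alpha\in V$ we write $B_\alpha$ for the smallest quotient torus with $\alpha\in V_{B_\alpha}$, and $e(\alpha):=e(B_\alpha)$. The \emph{stabiliser} of a subset of a torus is the group of translations which preserve it.

\begin{theorem}\label{thm:geom}
Let $X$ be a closed aspherical K\"ahler manifold and let $R$ be $\Z$ or a field.
\begin{enumerate}
\item Every nonzero $\alpha\in V$ lies in $\Sigma^{e(\alpha)-1}(\Gamma)$.
\item Let $B\ne0$ be a quotient torus of $A$. If the minimum $e(B)$ is attained by some $Z$ such that $f_B(Z)$ has finite stabiliser, then $V_B\cap\Sigma^{e(B)}(\Gamma;R)=\emptyset$.
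\end{enumerate}
\end{theorem}

If $f_B$ is finite, then $e(B)=\dim X$, so (1) contains the second part of \cite[Theorem 6]{LP1}. In degree two, note that $e(B)\ge3$ means that $f_B(X)$ has dimension at least three and that $f_B$ contracts no divisor to a point. Let $t_m$ be the least dimension of a subtorus $T\subseteq A$ with $e(A/T)\le m$.

\begin{corollary}\label{cor:max}
Let $X$ and $R$ be as above and let $m\ge1$.
\begin{enumerate}
\item For $k\le 2t_m$ the group $\Gamma$ maps onto $\Z^k$ with kernel of type $\F_m$. For $k>2t_m+2m$ no homomorphism from $\Gamma$ onto $\Z^k$ has kernel of type $\FP_m(R)$.
\item Assume that no subquotient torus of $A$ has dimension in $\{1,\dots,m\}$. Then
\[
\Sigma^m(\Gamma)=\Sigma^m(\Gamma;R)=\{\alpha\in V: e(\alpha)>m\},
\]
and $\Gamma$ maps onto $\Z^k$ with kernel of type $\F_m$ if and only if $k\le2t_m$.
\end{enumerate}
\end{corollary}

Finally, one might hope that in a sufficiently deep cover Theorem~\ref{thm:rank} holds with $k$ equal to the first Betti number. For $n\ge3$ this is false, even in degree two.

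\begin{theorem}\label{thm:comm}
Let $n\ge2$ and let $\Lambda<\PU(n,1)$ be a cocompact arithmetic lattice of the simplest type. Then $\Lambda$ has a finite index subgroup $\Lambda_0$ such that every finite index subgroup $\Lambda_1\le\Lambda_0$ maps onto $\Z$ with a kernel which is finitely generated but not of type $\FP_2(\Q)$. In particular, the commutator subgroup of $\Lambda_1$ is not finitely presented.
\end{theorem}

We do not prove the homotopical analogue of Theorem~\ref{thm:linear} for all $X$. We show in Section~\ref{sec:remarks} that $\Sigma^m(\Gamma)$ and $\Sigma^m(\Gamma;\Z)$ can only differ at forms $\alpha$ for which $f_{B_\alpha}(X)$ has dimension at most two and infinite stabiliser. That case remains open.

Our proofs build on several earlier ideas. The proof of Theorem~\ref{thm:rank} extends to higher jets the use of the commensurator by Eyssidieux \cite{Eys} and in \cite{LP1}. The torus $B_\alpha$ and the Lefschetz theory of holomorphic $1$-forms go back to Simpson \cite{Sim}. The proof of Theorem~\ref{thm:linear} uses a homological form of Conley's index and of its continuation property \cite{Con}. It also uses the principle that, for a generic phase, the zeros of a holomorphic $1$-form contribute independently to Morse--Novikov homology; compare Kontsevich and Soibelman \cite{KS}. Related linearity statements for zeros of $1$-forms appear in \cite{DHL}. The first part of Theorem~\ref{thm:geom} is modelled on the Lefschetz theorem with large fibres of Goresky and MacPherson \cite[Part II]{GM}.

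\subsection*{Structure}
Section~\ref{sec:prelim} collects what we need about BNSR-invariants and complex tori. In Section~\ref{sec:ball} we prove Theorem~\ref{thm:rank}. In Section~\ref{sec:morse} we study forms with non-isolated zeros and prove Theorem~\ref{thm:linear}. Section~\ref{sec:lef} contains the proofs of Theorem~\ref{thm:geom} and Corollary~\ref{cor:max}. In Section~\ref{sec:remarks} we prove Theorem~\ref{thm:comm} and discuss the remaining case.

\section{Finiteness properties and complex tori}\label{sec:prelim}

Throughout, $R$ is $\Z$ or a field, and (co)homology has coefficients in $R$ unless stated otherwise. Closed manifolds are connected and dimensions are complex, except when we speak of cells, of stable manifolds or of real subspaces.

\subsection{The BNSR-invariants}
A group $G$ is of type $\FP_m(R)$ if the trivial $RG$-module $R$ has a projective resolution which is finitely generated in degrees up to $m$. This property is implied by $\F_m$.

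Let $X$ be a closed aspherical K\"ahler manifold with universal cover $\wt X$. Given $\alpha\in V-\{0\}$, let $u:\wt X\to\R$ be a primitive of the lift of $\re\alpha$. For any space $Y$ on which $u$ is defined, we write $Y_{>a}$ and $Y_{\le a}$ for the subsets where $u>a$ and $u\le a$. Then $\alpha\in\Sigma^m(\Gamma)$ if there is a $\lambda\ge0$ such that, for all $a$, the inclusion $\wt X_{>a}\to\wt X_{>a-\lambda}$ is trivial on $\pi_j$ for $j<m$. Using reduced homology instead defines $\Sigma^m(\Gamma;R)$. Both families decrease with $m$, and $\Sigma^m(\Gamma)\subseteq\Sigma^m(\Gamma;R)$. We will use the following results of \cite{BNS,BR,Renz}; see also \cite{Fis} for field coefficients.

\begin{theorem}\label{thm:BNSR}
The sets $\Sigma^m(\Gamma)$ and $\Sigma^m(\Gamma;R)$ are open. Let $\phi:\Gamma\to\Z^k$ be surjective and let $P=\phi^*\mathrm{Hom}(\Z^k,\R)\subseteq V$. Then $\ker\phi$ is of type $\F_m$ (respectively $\FP_m(R)$) if and only if $P-\{0\}$ is contained in $\Sigma^m(\Gamma)$ (respectively $\Sigma^m(\Gamma;R)$).
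\end{theorem}

Every rational $k$-plane $P$ arises from such a $\phi$. The next lemma is well known; compare \cite[Addendum 3.4]{LP2}.

\begin{lemma}\label{lem:euler}
If $X$ has dimension $n$ and nonzero Euler characteristic, then no homomorphism from $\Gamma$ onto $\Z^k$, $k\ge1$, has kernel of type $\FP_n(\Q)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BNSR} we may assume that $k=1$. If the kernel is of type $\FP_n(\Q)$, the associated infinite cyclic cover has finite Betti numbers up to degree $n$. By the Wang sequence, a generic complex rank one local system pulled back from $\Z$ has no homology up to degree $n$, and neither has its dual. By Poincar\'e duality it has no homology at all, so the Euler characteristic vanishes.
\end{proof}

\subsection{Forms on complex tori}
We say that a holomorphic form \emph{vanishes along} an analytic set $Z$ if its pull-back to the smooth locus of $Z$ is zero. An irreducible closed analytic subset $Z$ of a complex torus $B$ generates a subtorus $\langle Z\rangle$, namely the group generated by the differences of points of $Z$. A holomorphic $1$-form on $B$ vanishes along $Z$ if and only if it vanishes along $\langle Z\rangle$ \cite[VIII.1]{Deb}. For $Z\subseteq X$ we write $\langle Z\rangle\subseteq A$ for the subtorus generated by the image of $Z$. So the forms which vanish along $Z$ are the elements of $V_{A/\langle Z\rangle}$.

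We call a holomorphic $1$-form on $B$ \emph{generic} if it vanishes along no nonzero subtorus. A closed analytic subset of $B$ along which a generic form vanishes is finite. Since $B$ has only countably many subtori, generic forms are dense. The torus $B_\alpha$ is the quotient of $A$ by the largest subtorus along which $\alpha$ vanishes, so $\alpha$ is generic on $B_\alpha$.

\begin{lemma}\label{lem:finite}
Let $M$ be a compact complex manifold, let $V'$ be a finite dimensional complex vector space and let $J\subseteq M\times V'$ be a closed analytic subset which is invariant under scalar multiplication on $V'$. Let $E$ be the set of points of $V'$ over which $J$ has an infinite fibre. If $E$ is covered by countably many complex linear subspaces, then it is covered by finitely many of them.
\end{lemma}

\begin{proof}
The projection $J\to V'$ is proper. By semicontinuity of the fibre dimension and Remmert's theorem, $E$ is a closed analytic cone. It is therefore algebraic and has finitely many irreducible components. By Baire's theorem each component lies in one of the given subspaces.
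\end{proof}

\section{Homomorphisms to $\Z^k$}\label{sec:ball}

In this section we prove Theorem~\ref{thm:rank}. The point is that, in a deep cover, every subvariety of positive dimension generates a large subtorus of the Albanese torus.

\subsection{Holomorphic forms on arithmetic ball quotients}
Let $\Ball$ be the unit ball of $\C^N$ and let $\Lambda<\PU(N,1)$ be a torsion-free cocompact arithmetic lattice with $b_1(\Lambda)>0$. Let $\mathcal H$ be the space of holomorphic functions $F$ on $\Ball$ such that $dF$ is invariant under some finite index subgroup of $\Lambda$.

\begin{lemma}\label{lem:dense}
The space $\mathcal H$ is dense in $\mathcal O(\Ball)$ for the topology of locally uniform convergence.
\end{lemma}

\begin{proof}
The commensurator of $\Lambda$ preserves $\mathcal H$, and it is dense in $\PU(N,1)$ because $\Lambda$ is arithmetic \cite[Ch.~6]{Zim}. Hence the closure $\overline{\mathcal H}$ is $\PU(N,1)$-invariant. Taking Fourier coefficients of $\theta\mapsto F(e^{i\theta}z)$, we see that $\overline{\mathcal H}$ contains the homogeneous components of each of its elements.

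Since $b_1(\Lambda)>0$, the space $\overline{\mathcal H}$ contains a non-constant function, and thus a function with nonzero differential at the origin. So it contains a nonzero linear form and, by $\mathrm U(N)$-invariance, the coordinate $z_1$. It then contains $(2z_1+1)/(z_1+2)$, which is the first coordinate of an automorphism of $\Ball$. All Taylor coefficients of this function of $z_1$ are nonzero, so $z_1^j\in\overline{\mathcal H}$ for all $j\ge0$. By $\mathrm U(N)$-invariance again, $\overline{\mathcal H}$ contains all powers of all linear forms. These span the space of polynomials.
\end{proof}

\begin{proposition}\label{prop:large}
Let $Y$ be a closed K\"ahler manifold with a finite holomorphic map to $\Lambda\backslash\Ball$ and let $k\ge1$. There is a finite cover $Y_0\to Y$ with the following property. If $Y_1\to Y_0$ is a finite cover and $Z\subseteq Y_1$ is an irreducible closed analytic subset of positive dimension, then $\dim\langle Z\rangle\ge k$.
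\end{proposition}

\begin{proof}
Let $K\subset\Ball$ be a compact set with $\Lambda K=\Ball$. By Lemma~\ref{lem:dense}, the space $\mathcal H$ surjects onto the finite dimensional space of holomorphic $k$-jets at each point of $\Ball$. Finitely many functions which span the $k$-jets at a point also do so at nearby points. So there are finitely many elements of $\mathcal H$ which span the $k$-jets at every point of $K$. Choose a finite index normal subgroup $\Lambda_0\lhd\Lambda$ which preserves their differentials. The space $\mathcal H_0$ of all holomorphic functions with $\Lambda_0$-invariant differential is preserved by $\Lambda$. Hence it surjects onto the $k$-jets at every point of $\Ball$.

Let $Y_0$ be a component of the pull-back to $Y$ of the cover $\Lambda_0\backslash\Ball\to\Lambda\backslash\Ball$. Given $Y_1$ and $Z$, the induced map $q:Y_1\to\Lambda_0\backslash\Ball$ is finite. So there is a holomorphic disc $\delta$ in the smooth locus of $Z$ such that $q\circ\delta$ is an embedding. The elements of $\mathcal H_0$ realise all $k$-jets at the centre of this disc. Their differentials descend to $\Lambda_0\backslash\Ball$ and pull back to $Y_1$. Therefore the map $\delta^*$, defined on holomorphic $1$-forms on $Y_1$, has rank at least $k$. Its kernel contains the forms which vanish along $Z$, and these form a subspace of codimension $\dim\langle Z\rangle$.
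\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $Y_0$ be given by Proposition~\ref{prop:large} and let $X=Y_1$ be a finite cover of it. If $\alpha\in V$ has infinitely many zeros, then it vanishes along some irreducible $Z$ of positive dimension. So it lies in $V_{A/\langle Z\rangle}$, which has real codimension at least $2k$. We apply Lemma~\ref{lem:finite} to $J=\{(x,\alpha)\in X\times V:\alpha_x=0\}$. It shows that all forms with infinitely many zeros lie in a finite union of rational subspaces of real codimension at least $2k$.

The rational $k$-planes $P$ which meet each of these subspaces trivially form a non-empty Zariski open subset of the Grassmannian. For such a $P$, every nonzero form in its real span has finitely many zeros. By \cite[Theorem 6]{LP1}, a holomorphic $1$-form with finitely many zeros on a closed aspherical K\"ahler manifold of dimension $n$ lies in $\Sigma^{n-1}(\Gamma)$. By Theorem~\ref{thm:BNSR}, the homomorphism defined by $P$ has kernel of type $\F_{n-1}$. By Lemma~\ref{lem:euler}, this kernel is not of type $\FP_n(\Q)$.
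\end{proof}

\section{Morse theory for forms with non-isolated zeros}\label{sec:morse}

We now attach a local homology group to each component of the zero set of a holomorphic $1$-form. We show that these groups decide whether the form lies in $\Sigma^m(\Gamma;R)$, and that they are stable under suitable deformations.

\subsection{Stable sets and their local homology}\label{sec:stable}
Let $M$ be a closed complex manifold with a Hermitian metric and let $\alpha$ be a nonzero closed holomorphic $1$-form on $M$. Let $\wt M\to M$ be a connected regular covering, with group $G$, on which $\alpha$ has a primitive $F$. Put $u=\re F$ and let $\varphi_t$ be the gradient flow of $u$. The gradients of $\re F$ and $\im F$ are orthogonal, so $\im F$ is constant along the flow.

A \emph{critical component} is a connected component $c$ of the zero set of $dF$. The zero set of $\alpha$ is compact and analytic, hence locally connected. It follows that there are finitely many $G$-orbits of critical components, and that the stabiliser $G_c$ acts cocompactly on $c$. The function $F$ is constant on $c$ and is therefore $G_c$-invariant. Let $N_c(r)$ be the open $r$-neighbourhood of $c$. We fix $r>0$ such that the sets $N_c(3r)$ are pairwise disjoint, and $\kappa>0$ such that $|du|\ge\kappa$ outside the union of the $N_c(r)$.

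If $u$ is bounded along the forward orbit of $x$, then $\int_0^\infty|du|^2(\varphi_tx)\,dt$ is finite, so $du$ tends to zero along the orbit. Hence the distance from $\varphi_tx$ to a single critical component $c$ tends to zero, and $F(\varphi_tx)\to F(c)$. We denote the set of such points $x$ by $W(c)$ and call it the \emph{stable set} of $c$. Along all other forward orbits, $u$ tends to $+\infty$.

For a locally closed subset $W\subseteq\wt M$ we set
\[
h_*(W):=H_*(O,O-W),
\]
where $O$ is any open set containing $W$ as a closed subset. By excision this does not depend on $O$. If $W$ is partitioned into relatively open subsets $W_i$, then these have pairwise disjoint open neighbourhoods, and excision gives $h_*(W)=\bigoplus_ih_*(W_i)$.

If an open set $O$ is forward invariant under the flow, we put $O^\infty=\bigcup_{t\ge0}\varphi_{-t}(O)$. This is an increasing union and each inclusion $O\subseteq\varphi_{-t}(O)$ is a homotopy equivalence. So for forward invariant open sets $O_0\subseteq O_1$, inclusion induces an isomorphism
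\begin{equation}\label{eq:flow}
H_*(O_1,O_0)\cong H_*(O_1^\infty,O_0^\infty)=h_*(O_1^\infty-O_0^\infty).
\end{equation}
For instance, the complement of $(\wt M_{>a})^\infty$ is the closed set $C_a:=\bigcup_{u(c)\le a}W(c)$, and
\begin{equation}\label{eq:Ca}
H_*(\wt M,\wt M_{>a})\cong H_*(\wt M,\wt M-C_a)=h_*(C_a).
\end{equation}

Choose a $G$-equivariant family of smooth functions $\rho_c:\wt M\to[0,1]$, equal to $1$ on $N_c(r)$ and supported in $N_c(2r)$. Fix $\eta>0$ with $\eta|d\rho_c|\le\kappa/2$. Let $\mathcal S$ be any set of critical components satisfying $a-\eta<u(c)\le a$, and let $g=u+\eta\sum_{c\in\mathcal S}\rho_c$. Then $g$ is non-decreasing along the flow. An orbit which never enters $\{u>a\}$ enters $\{g>a\}$ exactly when it lies in $W(c)$ for some $c\in\mathcal S$. So the union of these stable sets is locally closed, and \eqref{eq:flow} gives
\begin{equation}\label{eq:bump}
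H_*(\{g>a\},\{u>a\})\cong h_*\Big(\bigcup_{c\in\mathcal S}W(c)\Big).
\end{equation}
In particular each $W(c)$ is locally closed, and we can define
\[
d(\alpha):=\inf\{j: h_j(W(c))\ne0\text{ for some critical component }c\},
\]
with $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:vanish}
For all $a\in\R$ and $j<d(\alpha)$ we have $H_j(\wt M,\wt M_{>a})=0$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of all $c$ with $a-\eta<u(c)\le a$. By \eqref{eq:flow}, the right-hand side of \eqref{eq:bump} is $H_*(\wt M_{>a-\eta},\wt M_{>a})$. By excision, the left-hand side is the direct sum over $c\in\mathcal S$ of the homology of the intersection of the pair with $N_c(3r)$. Applying \eqref{eq:bump} to $\{c\}$, we see that this summand is $h_*(W(c))$. Thus $H_j(\wt M_{>a-\eta},\wt M_{>a})=0$ for all $a$ and all $j<d(\alpha)$. The lemma follows by iterating and passing to the direct limit.
\end{proof}

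We say that $\alpha$ is \emph{without connections} if no two critical values of $F$ differ by a nonzero real number. The set of critical values is countable. So $e^{i\theta}\alpha$ is without connections for all but countably many $\theta$.

\begin{lemma}\label{lem:split}
Assume that $\alpha$ is without connections and that $u(c)\le a$. Then $W(c)$ is open and closed in $C_a$, and the natural map $H_*(\wt M,\wt M_{>a})\to H_*(\wt M,\wt M-W(c))=h_*(W(c))$ is surjective.
\end{lemma}

\begin{proof}
Suppose that a sequence $x_i\in C_a-W(c)$ converges to a point of $W(c)$. After passing to a subsequence, the orbit of $x_i$ contains a point $y_i$ whose distance to $c$ tends to zero. This orbit later leaves $N_c(2r)$, since it approaches another critical component. Let $z_i$ be its first exit point after $y_i$. Then $u(z_i)\ge u(y_i)+\kappa r$ and $\im F(z_i)=\im F(y_i)$.

The group $G_c$ preserves $F$ and $C_a$, and it acts cocompactly on the closure of $N_c(2r)$. So after translating and passing to a subsequence, the $z_i$ converge to a point $z\in C_a$ with $u(z)>u(c)$ and $\im F(z)=\im F(c)$. If $z\in W(c')$, then $F(c')-F(c)$ is a positive real number, which is a contradiction.

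Thus the stable sets partition $C_a$ into relatively open subsets, which are then also closed. By \eqref{eq:Ca}, the map in the statement is the projection of $h_*(C_a)$ onto a direct summand.
\end{proof}

\subsection{Deforming the form}

\begin{lemma}\label{lem:deform}
We have $d(e^{i\theta}\alpha)=d(\alpha)$ for all $\theta$. Moreover, let $V'\ni\alpha$ be a finite dimensional complex vector space of closed holomorphic $1$-forms. Assume that each element of $V'$ has a primitive on $\wt M$ which is $G_c$-invariant for every critical component $c$ of $\alpha$. Then $d(\alpha')=d(\alpha)$ for all $\alpha'\in V'$ close enough to $\alpha$.
\end{lemma}

\begin{proof}
Fix a critical component $c$ of $\alpha$, and put $N=N_c(3r)$ and $\varepsilon=\eta/10$. We normalise $F$ and the primitive $F'$ of $\alpha'\in V'$ to vanish at a base point of $c$, and we write $u'=\re F'$. The function $F'-F$ is $G_c$-invariant and depends linearly on $\alpha'-\alpha$. So for $\alpha'$ close to $\alpha$ we have $|u'-u|<\varepsilon$ on $N$ and $|du'-du|<\kappa/4$ everywhere. In particular, every critical component of $\alpha'$ lies in the $r$-neighbourhood of a critical component of $\alpha$. The zeros of $\alpha'$ approach the zero set of $\alpha$ as $\alpha'\to\alpha$, so we may also assume that $|u'|<\varepsilon$ at the zeros of $\alpha'$ in $N_c(r)$. As there are finitely many orbits of critical components, one neighbourhood of $\alpha$ works for all $c$.

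Let $W'_c$ be the union of the stable sets, for the flow of $u'$, of the critical components of $\alpha'$ contained in $N_c(r)$. We claim that
\begin{equation}\label{eq:cont}
h_*(W'_c)\cong h_*(W(c)).
\end{equation}
For $w\in\{u,u'\}$ consider the pair
\[
P(w,a)=\big(N\cap\{w+\eta\rho_c>a\},\,N\cap\{w>a\}\big).
\]
The function $w+\eta\rho_c$ is non-decreasing along the gradient flow of $w$. If $\varepsilon<a<\eta-\varepsilon$, then \eqref{eq:flow} and excision identify $H_*(P(u,a))$ with $h_*(W(c))$, and $H_*(P(u',a))$ with $h_*(W'_c)$. These identifications commute with the inclusions obtained by decreasing $a$. For $a=\eta/2$ we have
\[
P(u,a+\varepsilon)\subseteq P(u',a)\subseteq P(u,a-\varepsilon)\subseteq P(u',a-2\varepsilon).
\]
The composition of any two consecutive inclusions induces an isomorphism in homology. Hence so does the middle inclusion, which proves \eqref{eq:cont}.

We first apply this to $V'=\C\alpha$. The form $\alpha'=e^{i\theta}\alpha$ has the same critical components as $\alpha$, so $W'_c$ is the stable set of $c$ for $\alpha'$. Thus $d(e^{i\theta}\alpha)=d(\alpha)$ for small $\theta$. As $\alpha$ was arbitrary, $d$ is locally constant, hence constant, on every circle $\{e^{i\theta}\alpha\}$.

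Now let $V'$ be general. By what we just proved, we may multiply $\alpha'$ by a unit complex number close to $1$ and assume that it is without connections. By Lemma~\ref{lem:split}, the group $h_*(W'_c)$ is then the direct sum of the groups $h_*$ of the stable sets which make up $W'_c$. So \eqref{eq:cont} gives $d(\alpha')=d(\alpha)$.
\end{proof}

\subsection{Linearity of the homological invariants}
We return to a closed aspherical K\"ahler manifold $X$ and apply the above to its universal cover.

\begin{proposition}\label{prop:crit}
For $\alpha\in V-\{0\}$ the following are equivalent:
\begin{enumerate}
\item $d(\alpha)>m$;
\item $H_j(\wt X,\wt X_{>a})=0$ for all $a\in\R$ and all $j\le m$;
\item $\alpha\in\Sigma^m(\Gamma;R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:vanish} shows that (1) implies (2). Since $\wt X$ is contractible, we have $H_j(\wt X,\wt X_{>a})\cong\wt H_{j-1}(\wt X_{>a})$, so (2) implies (3).

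Assume now that $j=d(\alpha)\le m$. We first suppose that $\alpha$ is without connections, and we choose $c$ with $h_j(W(c))\neq0$. For any $\lambda\ge0$, the composition
\[
H_j(\wt X,\wt X_{>u(c)+\lambda})\to H_j(\wt X,\wt X_{>u(c)})\to h_j(W(c))
\]
is surjective by Lemma~\ref{lem:split}. So the first map is nonzero and $\alpha\notin\Sigma^m(\Gamma;R)$. In general, Lemma~\ref{lem:deform} lets us apply this to $e^{i\theta}\alpha$ for a dense set of $\theta$. Since $\Sigma^m(\Gamma;R)$ is open, it does not contain $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Write $\Sigma=\Sigma^m(\Gamma;R)$. We show by induction on $\dim B$ that, for every quotient torus $B$ of $A$, the set $V_B-\Sigma$ is a finite union of subspaces of the form $V_{B'}$. The case $B=0$ is clear, so let $B\neq0$.

Let $J\subseteq B\times V_B$ be the image of $\{(x,\alpha)\in X\times V_B:\alpha_x=0\}$ under $f_B\times\mathrm{id}$. It is analytic by Remmert's theorem. Its fibre over $\alpha$ is the image in $B$ of the zero set of $\alpha$, and $\alpha$ vanishes along it. This fibre is therefore finite if $\alpha$ is generic on $B$. By Lemma~\ref{lem:finite}, there are finitely many proper quotients $B_i'$ of $B$ such that the fibre is finite for every $\alpha$ in
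\[
\Omega:=V_B-\bigcup_iV_{B_i'}.
\]
The set $\Omega$ is connected and dense in $V_B$.

Let $\alpha\in\Omega$ and let $c\subseteq\wt X$ be one of its critical components. The lift of $f_B$ maps $c$ to a single point of the universal cover of $B$. Hence the stabiliser of $c$ in $\Gamma$ maps trivially to $\pi_1(B)$, and it preserves the primitives of all forms in $V_B$. By Lemma~\ref{lem:deform} the function $d$ is locally constant on $\Omega$, and so it is constant. By Proposition~\ref{prop:crit}, either $\Omega\cap\Sigma=\emptyset$ or $\Omega\subseteq\Sigma$. In the first case $V_B\cap\Sigma=\emptyset$, because $\Sigma$ is open. In the second case $V_B-\Sigma=\bigcup_i(V_{B_i'}-\Sigma)$ and we conclude by induction.

Taking $B=A$ proves the first assertion. The real codimension of $V_{B_i}$ is $2(\dim A-\dim B_i)$. A rational $k$-plane meeting all the $V_{B_i}$ trivially exists if and only if $k$ is at most the least of these codimensions. So the second assertion follows from Theorem~\ref{thm:BNSR}.
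\end{proof}

\section{A Lefschetz theorem for maps to complex tori}\label{sec:lef}

In this section $B$ is a complex torus with universal cover $\wh B$. For a space $Y$ mapping to $B$ we write $\wh Y=Y\times_B\wh B$. Similarly, we write $\wt Y=Y\times_X\wt X$ if $Y$ maps to $X$. Given a holomorphic $1$-form on $B$, we let $u$ be a primitive of its real part on $\wh B$, and we use the same letter for the pull-backs of $u$.

\subsection{Smooth subvarieties of a torus}
The following proposition is close to results of Simpson \cite{Sim}; see also \cite{LMW}. We give a proof of the version which we need.

\begin{proposition}\label{prop:lef}
Let $\alpha$ be a generic form on $B$. Let $S\subseteq B$ be a connected locally closed complex submanifold of dimension $s$ such that $\overline S$ and $\partial S=\overline S-S$ are analytic. Then the pair $(\wh S,\wh S_{>a})$ is $(s-1)$-connected for every $a\in\R$.
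\end{proposition}

\begin{proof}
\emph{Step 1: a vector field and a barrier function.}
Let $\mathcal I$ be the ideal sheaf of $\partial S$ in $B$. By Hironaka's theorem there is a resolution $\pi:S'\to\overline S$, which is an isomorphism over $S$, such that $\mathcal I$ pulls back to the ideal of a divisor with simple normal crossing support $D=\pi^{-1}(\partial S)$. Consider the zero sets of the pull-backs of $\alpha$ to $S'$ and to all intersections of components of $D$. Their images in $B$ are closed analytic sets along which $\alpha$ vanishes. So these images form a finite set $P$. Around each point of $P$ we choose two concentric open balls, which we call \emph{small} and \emph{large}. We require that the large balls have disjoint closures, and that $\mathcal I$ has finitely many generators on a neighbourhood of each of them.

Patching by a partition of unity the functions $\log\sum_i|h_i|^2$, where the $h_i$ are local generators of $\mathcal I$, and adding a smooth function, we obtain a smooth function $\psi:S\to(-\infty,-1]$ with the following properties:
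\begin{enumerate}
\item[(a)] on each small ball, $\psi$ is the restriction of $\log\sum_i|h_i|^2+|z|^2$ plus a constant, and so it is strictly plurisubharmonic there;
\item[(b)] in local coordinates on $S'$ in which $D=\{x_1\cdots x_l=0\}$, the function $\psi$ is the sum of $\sum_{j\le l}m_j\log|x_j|^2$ and a smooth function, where $m_j>0$.
\end{enumerate}
By (b), $\psi$ tends to $-\infty$ at $\partial S$.

Let $x\in S'$ with $\pi(x)\notin P$, and take coordinates as in (b) centred at $x$. By the definition of $P$, there is a constant real vector field in the directions of $x_{l+1},\dots,x_s$ on which $\re\alpha$ is larger than $1$ near $x$. By (b), the derivative of $\psi$ along this field is bounded near $x$. A partition of unity now gives a smooth vector field $\xi$ on $S'$ such that $\re\alpha(\xi)>1$ outside the small balls and $\xi\psi$ is bounded on $S$. We lift $\psi$, $\xi$ and the balls to $\wh S$.

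\emph{Step 2: a Morse function.}
Let $\sigma:(D^j,\partial D^j)\to(\wh S,\wh S_{>a})$ be a map from a disc of dimension $j<s$. Choose $\varepsilon>0$ so small that $v=u+\varepsilon\psi$ satisfies $v>a$ on $\sigma(\partial D^j)$, and $\xi v>2/3$ outside the small balls. In each large ball of $B$ we add to $\psi$ a small real linear function, multiplied by a cut-off function which equals $1$ on the small ball. By Sard's theorem we can arrange in this way that $v$ is a Morse function, while keeping $v<u$, $v>a$ on $\sigma(\partial D^j)$, and $\xi v>1/2$ outside the small balls.

All critical points of $v$ lie in the small balls, where $v$ is strictly plurisubharmonic. Hence the Hessian of $v$ has at least $s$ positive eigenvalues at each of them. Let $\zeta$ be a vector field which equals the gradient of $v$ in the small balls, equals $\xi$ outside the large balls, and is a convex combination of the two in between. Then $\zeta v>0$ away from the critical points. The stable manifolds of $\zeta$ form a countable family of immersed submanifolds of real codimension at least $s$.

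\emph{Step 3: pushing the disc.}
Consider a forward trajectory of $\zeta$ on which $v\le a+1$. Outside the large balls its speed in $\wh B$ is bounded and $v$ increases at rate at least $1/2$. So its total length outside the large balls is finite. These balls are uniformly separated, so the trajectory is bounded in $\wh B$. Then $u$ is bounded on it. Since $v$ is increasing, $\psi$ is bounded below on it. Thus the trajectory stays in a compact subset of $\wh S$.

Multiply $\zeta$ by a smooth function of $v$ which is positive for $v<a+1$ and zero otherwise. The resulting flow is forward complete, and each of its orbits either enters $\{v>a\}$ or converges to a critical point. Since $j<s$, a small perturbation of $\sigma$ misses all stable manifolds. By compactness, the flow then moves $\sigma$ into $\{v>a\}\subseteq\wh S_{>a}$ in finite time. The boundary of the disc stays in $\{v>a\}$ throughout.
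\end{proof}

\subsection{Connectivity of half-spaces}\label{sec:conn}
Let $X$ be a closed aspherical K\"ahler manifold of dimension $n$, let $B\neq0$ be a quotient torus of $A$, and write $f=f_B$ and $e=e(B)$. We use the following standard fact \cite[Part I, \S1.5 and \S1.7]{GM}. There are finite complex analytic Whitney stratifications of $X$ and $B$, with connected strata, such that $f$ restricts on every stratum $U$ of $X$ to a locally trivial fibration onto a stratum of $B$. We may require that a given closed analytic subset of $X$ is a union of strata.

Fix a generic form on $B$. Let $U$ be a stratum of dimension $t$ whose image $S$ has dimension $s$. The map $\wt U\to\wh S$ is a fibration, so Proposition~\ref{prop:lef} shows that
\begin{equation}\label{eq:stratum}
(\wt U,\wt U_{>a})\text{ is $(s-1)$-connected.}
\end{equation}
Poincar\'e--Lefschetz duality gives $H_c^i(\wt U_{\le a})\cong H_{2t-i}(\wt U,\wt U_{>a})$, where $H^*_c$ is sheaf cohomology with compact supports. This group vanishes for $i>2t-s$. The definition of $e$, applied to $\overline U$, gives $2t-s\le2n-e$. By induction on the number of strata and the long exact sequence for $H^*_c$, we obtain
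\begin{equation}\label{eq:Hc}
H^i_c(\wt Y_{\le a})=0\quad\text{for }i>2n-e
\end{equation}
for every locally closed union of strata $Y\subseteq X$.

\begin{proposition}\label{prop:conn}
For every generic form on $B$ and every $a\in\R$, the space $\wt X_{>a}$ is $(e-2)$-connected.
\end{proposition}

\begin{proof}
Take $Y=X$ in \eqref{eq:Hc}, with $R=\Z$. By duality, $H_j(\wt X,\wt X_{>a};\Z)=0$ for $j<e$. So $\wt X_{>a}$ is $(e-2)$-acyclic. By Hurewicz's theorem it remains to show that it is simply connected when $e\ge3$.

Let $U_0$ be the open stratum. Its image has dimension at least $e\ge3$. By \eqref{eq:stratum}, the space $(\wt U_0)_{>a}$ is connected and its inclusion in $\wt U_0$ induces an isomorphism on $\pi_1$. Since $\wt X$ is simply connected, $\pi_1(\wt U_0)$ is normally generated by meridians, one for each connected component of $\wt U$, where $U$ runs over the strata of codimension one.

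The image of such a stratum has dimension at least $e-2\ge1$. So by \eqref{eq:stratum} every component of $\wt U$ meets $\wt X_{>a}$. We can therefore choose all meridians in $(\wt U_0)_{>a}$, bounding small discs in $\wt X_{>a}$. They normally generate $\pi_1((\wt U_0)_{>a})$ and they become trivial in $\pi_1(\wt X_{>a})$. The first group surjects onto the second, because $(\wt U_0)_{>a}$ is the complement of a proper analytic subset of $\wt X_{>a}$. Hence $\pi_1(\wt X_{>a})$ is trivial.
\end{proof}

Taking $B=B_\alpha$, this proves Theorem~\ref{thm:geom}(1).

\subsection{The obstruction in the next degree}
We need one more lemma. For abelian varieties it is a result of Weissauer \cite{Wei}.

\begin{lemma}\label{lem:gauss}
Let $S\subseteq B$ be as in Proposition~\ref{prop:lef}, with $s\ge1$, and assume that $\overline S$ has finite stabiliser. Then the forms whose restriction to $S$ has a nondegenerate zero make up a dense open subset of $V_B$.
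\end{lemma}

\begin{proof}
Let $L^\circ=\{(x,\beta)\in S\times V_B:\beta|_{T_xS}=0\}$ be the conormal bundle. Its closure $L\subseteq B\times V_B$ is an irreducible analytic set of dimension $\dim V_B$, and the projection $\gamma:L\to V_B$ is proper.

Suppose that $\gamma$ has nowhere maximal rank on $L^\circ$. Then the fibre of $\gamma$ through any $(x,\beta)\in L^\circ$ has a component of positive dimension through that point. This component is a closed analytic subset of $B$ along which $\beta$ vanishes, so $\beta$ vanishes along a nonzero subtorus. By Baire's theorem, a single nonzero subtorus $T$ works for all points of the connected manifold $L^\circ$. The directions of $T$ are then tangent to $S$ everywhere, so $T$ stabilises $\overline S$. This is a contradiction.

Hence $\gamma$ is surjective, by Remmert's theorem. Almost every $\beta$ is a regular value of $\gamma|_{L^\circ}$ and lies outside $\gamma(L-L^\circ)$. The restriction of such a $\beta$ to $S$ has a nondegenerate zero. This last property is open.
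\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}(2)]
We keep the notation of Section~\ref{sec:conn} and choose the stratification so that $Z$ is a union of strata. Let $U$ be the open stratum of $Z$, let $S=f(U)$, and let $t$ and $s$ be their dimensions. Thus $\overline S=f(Z)$ and $2t-s=2n-e$. Choose resolutions $Z'\to Z$ and $S'\to\overline S$ which are isomorphisms over $U$ and $S$, and such that $f$ lifts to a holomorphic map $Z'\to S'$.

Assume first that $s\ge1$. By Lemma~\ref{lem:gauss} there is a dense set of forms $\beta\in V_B$ which are generic on $B$, have a nondegenerate zero on $S$, and are without connections on the components of $\wh{S'}$. Fix such a $\beta$, let $y\in\wh S$ be a lift of this zero and put $a=u(y)$. We apply Section~\ref{sec:stable} to the component of $\wh{S'}$ containing $y$.

The Hessian of $u$ at $y$ has signature $(s,s)$. So the stable set $W$ of $y$ is an embedded open cell of real codimension $s$, contained in $\wh{S'}_{\le a}$. It is closed by Lemma~\ref{lem:split}. Let $\Delta\subset\wh S$ be a small $s$-disc around $y$ in the unstable manifold of $y$. Its boundary lies in $\wh S_{>a}$, and it meets $W$ transversally in the single point $y$. Hence its class in $H_s(\wh{S'},\wh{S'}_{>a})$ is nonzero. If $s=0$, the same conclusion holds trivially for any generic $\beta$, with $\Delta=\{y\}$ a point of $\wh S$ and $a=u(y)$.

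Lifting $\Delta$ through the fibration $\wt U\to\wh S$, we see that the map
\[
H_s(\wt U,\wt U_{>a})\to H_s(\wt{Z'},\wt{Z'}_{>a})
\]
is nonzero. Under Poincar\'e--Lefschetz duality this map becomes the composition
\[
H_c^{2n-e}(\wt U_{\le a})\to H_c^{2n-e}(\wt Z_{\le a})\to H_c^{2n-e}(\wt{Z'}_{\le a})
\]
of extension by zero with proper pull-back. So the middle group is nonzero. By \eqref{eq:Hc} for $Y=X-Z$, the restriction map $H_c^{2n-e}(\wt X_{\le a})\to H_c^{2n-e}(\wt Z_{\le a})$ is surjective. Therefore
\[
H_e(\wt X,\wt X_{>a})\cong H_c^{2n-e}(\wt X_{\le a})\ne0,
\]
and $\beta\notin\Sigma^e(\Gamma;R)$ by Proposition~\ref{prop:crit}. The forms $\beta$ are dense in $V_B$ and $\Sigma^e(\Gamma;R)$ is open. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
(1) The countably many subspaces $V_B$ with $e(B)\le m$ have real codimension at least $2t_m$. If $k\le2t_m$, Baire's theorem gives a real $k$-plane which meets all of them trivially. Its nonzero elements satisfy $e(\alpha)>m$, so they lie in $\Sigma^m(\Gamma)$ by Theorem~\ref{thm:geom}(1). By openness, the same holds for the nonzero elements of a nearby rational $k$-plane. We conclude by Theorem~\ref{thm:BNSR}.

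For the upper bound, start with $B=A/T$, where $\dim T=t_m$ and $e(B)\le m$. Suppose that $e(B)$ is attained by some $Z$ such that the stabiliser of $f_B(Z)$ has dimension $l>0$. Dividing $B$ by the identity component of this stabiliser lowers $\dim B$ by $l$ and lowers $e(B)$ by at least $l$. Since $e\ge0$, repeating this step leads to a quotient $B'$ with $\dim B'\ge\dim B-m$ and $e(B')\le m$, which is either zero or satisfies the hypothesis of Theorem~\ref{thm:geom}(2). Then $V_{B'}$ is disjoint from $\Sigma^m(\Gamma;R)$ and has real codimension at most $2t_m+2m$. Every real subspace of larger dimension meets it non-trivially.

(2) Let $B\ne0$ satisfy $e(B)\le m$, and let $Z$ attain the minimum. The stabiliser of $f_B(Z)$ has dimension at most $\dim f_B(Z)\le m$, so it is finite by assumption. Hence $V_B$ is disjoint from $\Sigma^m(\Gamma;R)$. Together with Theorem~\ref{thm:geom}(1), this gives the description of the invariants. It also shows that we can take $B'=B$ in the argument above.
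\end{proof}

\section{Further remarks}\label{sec:remarks}

We first prove Theorem~\ref{thm:comm}. Recall that a cocompact arithmetic lattice of the simplest type in $\PU(n,1)$ is commensurable with the integral unitary group of a Hermitian form $H$ on $E^{n+1}$. Here $E$ is a CM field of degree greater than two, and $H$ has signature $(n,1)$ at one archimedean place and is definite at the others; see \cite[\S4.1]{LP2}.

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
By \cite{Kaz} we may assume that $\Lambda$ is torsion-free and that $b_1(\Lambda)>0$. Let $\tau$ be the unitary reflection of order two in a vector of $E^{n+1}$ of positive norm. It commensurates $\Lambda$, and the stabiliser in $\Lambda$ of its fixed ball $\Ball'$ acts cocompactly on $\Ball'$. We choose coordinates in which $\tau(z',z_n)=(z',-z_n)$.

By Lemma~\ref{lem:dense} there are $F_1,F_2\in\mathcal H$ arbitrarily close to $z_n$ and $z_1z_n$. Replacing $F_i$ by $(F_i-F_i\circ\tau)/2$, we obtain two elements of $\mathcal H$ which vanish on $\Ball'$ and for which $dF_1\wedge dF_2$ is not identically zero. Let $\Lambda_0$ be a finite index subgroup which preserves $dF_1$ and $dF_2$.

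Let $\Lambda_1\le\Lambda_0$ have finite index and let $X=\Lambda_1\backslash\Ball$. The image $D$ of $\Ball'$ in $X$ is an irreducible divisor. Put $B=A/\langle D\rangle$. Both $dF_1$ and $dF_2$ lie in $V_B$, so $\dim f_B(X)\ge2$. Since $f_B(D)$ is a point, $e(B)=2$ and the minimum is attained by $D$. By Theorem~\ref{thm:geom}, the space $V_B$ is disjoint from $\Sigma^2(\Lambda_1;\Q)$, while its generic elements lie in the open set $\Sigma^1(\Lambda_1)\cap-\Sigma^1(\Lambda_1)$. Any rational class of $V_B$ in this open set defines the required homomorphism. Finally, if the commutator subgroup of $\Lambda_1$ were finitely presented, then so would be every subgroup containing it.
\end{proof}

We now compare the homotopical invariants with the homological ones, without any assumption on the Albanese torus.

\begin{proposition}\label{prop:compare}
Let $X$ be a closed aspherical K\"ahler manifold and let $\alpha\in\Sigma^m(\Gamma;\Z)$. Then $\alpha\in\Sigma^m(\Gamma)$, unless possibly $f_{B_\alpha}(X)$ has dimension at most two and infinite stabiliser.
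\end{proposition}

\begin{proof}
The two invariants agree for $m=1$, so let $m\ge2$. If $e(\alpha)\ge3$, the spaces $\wt X_{>a}$ are simply connected by Proposition~\ref{prop:conn} and $(m-1)$-acyclic by Proposition~\ref{prop:crit}. So they are $(m-1)$-connected. If $e(\alpha)\le2$, the minimum is attained either by $X$ or by a divisor which is mapped to a point. By Theorem~\ref{thm:geom}(2), the image of the minimising subvariety has infinite stabiliser. Hence this subvariety is $X$.
\end{proof}

The basic example of the excluded situation is a map onto an elliptic curve. Recent examples of Corr\^ea and Koll\'ar \cite{CK} show that a family of varieties can be a homology fibre bundle without being a homotopy fibre bundle; see also \cite{SW}. So we do not expect the following question to have a formal answer.

\begin{question}
Let $X$ be a closed aspherical K\"ahler manifold. Is the complement of $\Sigma^2(\pi_1(X))$ a finite union of subspaces of the form $V_B$? Is every coabelian subgroup of $\pi_1(X)$ of type $\FP_2(\Z)$ finitely presented?
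\end{question}

\end{document}
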